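\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\usepackage{hyperref}
\begin{document}
\allowdisplaybreaks
\title[Empirical measures as quantizers]{Optimality of empirical measures as quantizers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
How well does a random sample approximate a probability measure, compared with the best choice of equally weighted points? For the 1-Wasserstein distance, Boedihardjo answered this question up to a $\mathrm{polylog}(n)$ factor, by bounding the expected error of the empirical measure from above and below in terms of the optimal uniform quantization errors. We give a short elementary proof of this theorem. The proof also removes the logarithmic factor from the lower bound, and it extends to the $p$-Wasserstein distance. Its main step discards half of the points of a quantizer according to a majority vote among the samples.
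\end{abstract}
\maketitle

\section{Introduction}
A committee that is to represent a population can be appointed with care or drawn by lot. There are the same two ways to represent a probability measure $\mu$ by $n$ equally weighted points. One can search for the best points, which is usually hard. Or one can draw independent samples $X_{1},\ldots,X_{n}$ of $\mu$ and use the empirical measure $\mu_{n}=\frac{1}{n}\sum_{i=1}^{n}\delta_{X_{i}}$. This paper is about how the two errors are related.

Throughout, $(E,d_{E})$ is a separable metric space. For $p\geq1$, we write $\mathcal{P}_{p}(E)$ for the Borel probability measures on $E$ with finite $p$th moment. The {\it $p$-Wasserstein distance} is
\[W_{p}(\mu,\nu):=\inf_{\gamma}\left(\int_{E\times E}d_{E}^{p}\,d\gamma\right)^{1/p},\]
where $\gamma$ runs over the {\it couplings} of $\mu$ and $\nu$, that is, the measures on $E\times E$ with these two marginals.
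\begin{definition}
A {\it uniform quantizer of size $m$} is a measure $\frac{1}{m}\sum_{j=1}^{m}\delta_{y_{j}}$, where the points $y_{1},\ldots,y_{m}\in E$ need not be distinct. For $\mu\in\mathcal{P}_{p}(E)$, the {\it optimal uniform quantization error} $b_{m,p}(\mu)$ is the infimum of $W_{p}(\mu,\nu)$ over all uniform quantizers $\nu$ of size $m$ (see \cite{Chevallier, Quattrocchi}).
\end{definition}

\subsection{Random vs optimal points in the 1-Wasserstein distance}
Estimates for $\mathbb{E}[W_{1}(\mu_{n},\mu)]$ go back to \cite{Dudley}. For later bounds in terms of dimension, moments or covering numbers, see \cite{BL, DSS, FG, WB}. In \cite[Theorem 1.3]{Boedihardjo}, Boedihardjo determined this expectation for every $\mu\in\mathcal{P}_{1}(E)$ up to a $\mathrm{polylog}(n)$ factor:
\begin{equation}\label{original}
\begin{split}
\frac{1}{22\sqrt{\ln(2n)}}\max_{0\leq k\leq\lfloor\log_{2}n\rfloor}\sqrt{\frac{2^{k}}{n}}\,b_{2^{k},1}(\mu)&\leq\mathbb{E}[W_{1}(\mu_{n},\mu)]\\
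&\leq5\sum_{k=0}^{\lfloor\log_{2}n\rfloor}\sqrt{\frac{2^{k}}{n}}\,b_{2^{k},1}(\mu).
\end{split}
\end{equation}
The lower bound is proved there by symmetrizing blocks of samples and then estimating a Rademacher average by a type--cotype duality argument. This draws on Lipschitz extension, the Kahane--Khintchine inequality, Hoeffding's inequality and a union bound over pairs of points. The union bound is the source of the factor $\sqrt{\ln(2n)}$.

Our proof uses none of these tools, and the factor does not appear.
\begin{theorem}\label{main1}
For every $\mu\in\mathcal{P}_{1}(E)$ and every $n\in\mathbb{N}$,
\[\frac{1}{7}\max_{1\leq m\leq n}\sqrt{\frac{m}{n}}\,b_{m,1}(\mu)\leq\mathbb{E}[W_{1}(\mu_{n},\mu)]\leq4\sum_{k=0}^{\lfloor\log_{2}n\rfloor}\sqrt{\frac{2^{k}}{n}}\,b_{2^{k},1}(\mu).\]
\end{theorem}
Since $22\sqrt{\ln2}>7$, this implies (\ref{original}) for all $n$.

The idea behind the lower bound is visible when $\mu$ is uniform on two points. One of the points receives more samples than the other, by a margin of order $\sqrt{n}$. So $\mu_{n}$ lies a fraction of order $1/\sqrt{n}$ of the way from $\mu$ to the point mass at the winner.

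In general, we group the points of a quantizer of size $2m$ into $m$ arbitrary pairs and hold such a vote in each pair. On average, $\mu_{n}$ lies a fraction of order $\sqrt{m/n}$ of the way from $\mu$ to the normalized part of $\mu$ that is served by the winners. So if $\mu_{n}$ is close to $\mu$, the $m$ winners must be almost as good a quantizer as all $2m$ points. The resulting inequality is
\[b_{m,1}(\mu)\leq b_{2m,1}(\mu)+2\sqrt{\frac{n}{m}}\;\mathbb{E}[W_{1}(\mu_{n},\mu)],\]
and the last term decays geometrically as $m$ is doubled.

\begin{remark}
The techniques have well known precedents. Shrinking a point set by repeated halving is folklore in discrepancy theory; see \cite[Section 2.2]{KL}. Conditioning on signs and applying Jensen's inequality is the usual way to compare a symmetric random sum with a Rademacher sum \cite[Lemma 4.5]{LT}. We bound the margin of the vote by the fourth moment method \cite{Berger}. For the upper bound we claim no new idea: it is the chaining along uniform quantizers from \cite[Section 3]{Boedihardjo}, a relative of the arguments in \cite{BL, Dudley}, reduced here to one coupling estimate.
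\end{remark}
\begin{remark}
The two sides of Theorem \ref{main1} are within a factor $28(1+\log_{2}n)$ of each other. Neither inequality can be reversed up to a constant. For the uniform measure on $[0,1]^{2}$, the error $b_{m,1}(\mu)$ is of order $m^{-1/2}$, so the two sides are of order $1/\sqrt{n}$ and $(\ln n)/\sqrt{n}$, whereas the expectation is of order $\sqrt{(\ln n)/n}$ by \cite{Ajtai}.
\end{remark}

\subsection{Random vs optimal points in the $p$-Wasserstein distance}
The same vote can be used for every $p$. This gives our second main result, which is not needed for the first.
\begin{theorem}\label{main2}
For every $p\geq1$, $\mu\in\mathcal{P}_{p}(E)$ and $n\in\mathbb{N}$,
\begin{align*}
\frac{1}{7p}\max_{1\leq m\leq n}\sqrt{\frac{m}{n}}\,b_{m,p}(\mu)&\leq\left(\mathbb{E}[W_{p}(\mu_{n},\mu)^{p}]\right)^{1/p}\\
&\leq4\sum_{k=0}^{\lfloor\log_{2}n\rfloor}\left(\frac{2^{k}}{n}\right)^{1/(2p)}b_{2^{k},p}(\mu).
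\end{align*}
\end{theorem}
\begin{remark}
The upper bound, with the constant $5$, is \cite[Theorem 1.6]{Boedihardjo}. For $p>1$, the lower bound has no counterpart in that paper.
\end{remark}
Section 2 collects the standard facts that we use. Theorem \ref{main1} is proved in Section 3, and Theorem \ref{main2} in Section 4.

\section{Notation and some standard facts}
We abbreviate
\[R_{n}(\mu):=\mathbb{E}[W_{1}(\mu_{n},\mu)].\]
For a signed measure $\zeta$ on $E$ with total mass zero and finite first moment, let $\|\zeta\|:=\sup_{f}\int f\,d\zeta$, where $f$ runs over the 1-Lipschitz functions on $E$. The Kantorovich--Rubinstein theorem \cite[Theorem 11.8.2]{Dudleybook} says that
\[W_{1}(\mu,\nu)=\|\mu-\nu\|\qquad\text{for all }\mu,\nu\in\mathcal{P}_{1}(E).\]
If $S$ is a random variable with finitely many values, then $\mathbb{E}[\mu_{n}|S]$ denotes the measure $A\mapsto\mathbb{E}[\mu_{n}(A)|S]$. Since $\|\cdot\|$ is a supremum of linear functionals, Jensen's inequality gives
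\begin{equation}\label{jensen}
\mathbb{E}\big\|\mathbb{E}[\mu_{n}|S]-\mu\big\|\leq R_{n}(\mu).
\end{equation}
The next fact is the usual consequence of Birkhoff's theorem on doubly stochastic matrices.
\begin{lemma}[\cite{Villani}, page 5]\label{birkhoff}
Let $p\geq1$. For two uniform quantizers $\frac{1}{r}\sum_{j=1}^{r}\delta_{y_{j}}$ and $\frac{1}{r}\sum_{j=1}^{r}\delta_{z_{j}}$, the infimum defining $W_{p}$ is attained by the coupling $\frac{1}{r}\sum_{j=1}^{r}\delta_{(y_{\pi(j)},z_{j})}$ for some permutation $\pi$.
\end{lemma}
\begin{lemma}\label{large}
If $\mu\in\mathcal{P}_{1}(E)$ and $r\geq n$, then $b_{r,1}(\mu)\leq R_{n}(\mu)$.
\end{lemma}
\begin{proof}
The empirical measure $\mu_{r}$ is a uniform quantizer of size $r$, so $b_{r,1}(\mu)\leq R_{r}(\mu)$. It is also the average of the empirical measures of all $n$-element subsamples, so $R_{r}(\mu)\leq R_{n}(\mu)$ by convexity.
\end{proof}

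\section{Proof of the first main result}
We begin with the upper bound in Theorem \ref{main1}. We move from a point mass to $\mu$ through quantizers of sizes $1,2,4,\ldots$, and the following lemma controls the change of $R_{n}$ at each step.
\begin{lemma}\label{compare}
For all $\mu,\nu\in\mathcal{P}_{1}(E)$, we have $R_{n}(\mu)\leq R_{n}(\nu)+2W_{1}(\mu,\nu)$. If $\mu$ and $\nu$ are both uniform quantizers of size $r$, then the factor $2$ can be replaced by $\sqrt{r/n}$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a coupling of $\mu$ and $\nu$. The marginals of its empirical measure $\gamma_{n}$ are empirical measures $\mu_{n}$ and $\nu_{n}$. For every 1-Lipschitz $f$,
\[\int f\,d(\mu_{n}-\mu)-\int f\,d(\nu_{n}-\nu)=\int(f(x)-f(y))\,d(\gamma_{n}-\gamma)(x,y),\]
and therefore
\[R_{n}(\mu)\leq R_{n}(\nu)+\mathbb{E}\int d_{E}\,d|\gamma_{n}-\gamma|.\]
The first statement follows from $|\gamma_{n}-\gamma|\leq\gamma_{n}+\gamma$ and $\mathbb{E}\gamma_{n}=\gamma$. For the second, take the optimal $\gamma$ of Lemma \ref{birkhoff}. Each of its atoms $a$ has mass $w\geq1/r$, so the formula for the binomial variance gives $\mathbb{E}|\gamma_{n}(\{a\})-w|\leq\sqrt{w/n}\leq\sqrt{r/n}\,w$. Multiply by $d_{E}(a)$ and sum over $a$.
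\end{proof}
\begin{proof}[Proof of the upper bound in Theorem \ref{main1}]
Let $K=\lfloor\log_{2}n\rfloor$. For $0\leq k\leq K$, take any uniform quantizer $\nu^{(k)}$ of size $2^{k}$, and put $\beta_{k}=W_{1}(\mu,\nu^{(k)})$ and $a_{k}=\sqrt{2^{k}/n}$. Repeating its points, we may also regard $\nu^{(k-1)}$ as a uniform quantizer of size $2^{k}$. Since $R_{n}(\nu^{(0)})=0$ and $W_{1}(\nu^{(k)},\nu^{(k-1)})\leq\beta_{k}+\beta_{k-1}$, Lemma \ref{compare} gives
\[R_{n}(\mu)\leq2\beta_{K}+\sum_{k=1}^{K}a_{k}(\beta_{k}+\beta_{k-1})\leq(1+2\sqrt{2})\sum_{k=0}^{K}a_{k}\beta_{k},\]
where we used $a_{k}=\sqrt{2}\,a_{k-1}$ and $2\leq2\sqrt{2}\,a_{K}$. As $1+2\sqrt{2}<4$, it remains to take the infimum over each $\nu^{(k)}$.
\end{proof}

We turn to the lower bound. The next lemma describes the vote.
\begin{lemma}\label{vote}
Let $m\leq n$, and let $\mu=\frac{1}{2m}\sum_{j=1}^{m}(\lambda_{j,+}+\lambda_{j,-})$, where the $\lambda_{j,\pm}$ are probability measures. For $s\in\{+,-\}^{m}$, put $\lambda_{s}=\frac{1}{m}\sum_{j=1}^{m}\lambda_{j,s_{j}}$. Then one can construct $\mu_{n}$ together with a uniformly distributed $S\in\{+,-\}^{m}$ so that
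\[\mathbb{E}[\mu_{n}|S]=(1-\theta)\mu+\theta\lambda_{S}\]
for some constant $\theta$ with $\frac{1}{2}\sqrt{m/n}\leq\theta\leq1$.
\end{lemma}
\begin{proof}
Generate the $n$ samples independently, each by choosing one of the $2m$ labels $(j,\pm)$ uniformly and then drawing from the corresponding measure $\lambda_{j,\pm}$. Let $N_{j,\pm}$ be the number of times the label $(j,\pm)$ is chosen. Let $S_{j}$ be the sign with the larger count in the $j$th pair, with ties decided by an independent fair coin. Write $H_{j}$ and $L_{j}$ for the higher and the lower of the two counts.

Swapping the labels $(j,+)$ and $(j,-)$ and reversing the $j$th coin preserves the law of the labels and coins. It flips $S_{j}$, and it changes neither the other signs nor any $H_{i}$ or $L_{i}$. Hence $S$ is uniform and independent of all the $H_{i}$ and $L_{i}$.

Put $t=n/m$, $Z=N_{1,+}-N_{1,-}$ and $\theta=\mathbb{E}|Z|/t$. For every $j$, we have $\mathbb{E}[H_{j}+L_{j}]=t$ and $\mathbb{E}[H_{j}-L_{j}]=\theta t$. In particular, $\theta\leq1$. Conditioning first on the labels and coins, we get
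\begin{align*}
\mathbb{E}[\mu_{n}|S]&=\frac{1}{n}\sum_{j=1}^{m}\big(\mathbb{E}[H_{j}]\,\lambda_{j,S_{j}}+\mathbb{E}[L_{j}]\,\lambda_{j,-S_{j}}\big)\\
&=\frac{1}{2m}\sum_{j=1}^{m}\big((1+\theta)\lambda_{j,S_{j}}+(1-\theta)\lambda_{j,-S_{j}}\big)=(1-\theta)\mu+\theta\lambda_{S}.
\end{align*}
Finally, $Z$ is a sum of $n$ independent symmetric variables with values in $\{0,\pm1\}$, each nonzero with probability $1/m$. So $\mathbb{E}Z^{2}=t$ and $\mathbb{E}Z^{4}\leq t+3t^{2}\leq4t^{2}$. H\"older's inequality $(\mathbb{E}Z^{2})^{3}\leq(\mathbb{E}|Z|)^{2}\,\mathbb{E}Z^{4}$ now gives $t^{3}\leq4\theta^{2}t^{4}$, that is, $\theta\geq\frac{1}{2}\sqrt{m/n}$.
\end{proof}
\begin{lemma}\label{halving}
If $\mu\in\mathcal{P}_{1}(E)$ and $m\leq n$, then
\[b_{m,1}(\mu)\leq b_{2m,1}(\mu)+2\sqrt{\frac{n}{m}}\,R_{n}(\mu).\]
\end{lemma}
\begin{proof}
Let $\gamma$ be a coupling of $\mu$ and a uniform quantizer of size $2m$, whose points we list as $y_{j,\pm}$ for $1\leq j\leq m$. Let $\lambda_{j,\pm}$ be the conditional law under $\gamma$ of the first coordinate, given that the second equals $y_{j,\pm}$. Then, whether or not the points are distinct,
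\[\gamma=\frac{1}{2m}\sum_{j=1}^{m}\big(\lambda_{j,+}\otimes\delta_{y_{j,+}}+\lambda_{j,-}\otimes\delta_{y_{j,-}}\big).\]
So the $\lambda_{j,\pm}$ average to $\mu$. Take $S$ and $\theta$ from Lemma \ref{vote}, and keep only the winners:
\[\gamma_{S}:=\frac{1}{m}\sum_{j=1}^{m}\lambda_{j,S_{j}}\otimes\delta_{y_{j,S_{j}}}.\]
This is a coupling of $\lambda_{S}$ and a uniform quantizer of size $m$. By the triangle inequality,
\[b_{m,1}(\mu)\leq\int d_{E}\,d\gamma_{S}+\|\lambda_{S}-\mu\|=\int d_{E}\,d\gamma_{S}+\frac{1}{\theta}\big\|\mathbb{E}[\mu_{n}|S]-\mu\big\|.\]
Since $S$ is uniform, $\mathbb{E}\gamma_{S}=\gamma$. Taking expectations and using (\ref{jensen}), we obtain $b_{m,1}(\mu)\leq\int d_{E}\,d\gamma+2\sqrt{n/m}\,R_{n}(\mu)$. Now take the infimum over $\gamma$ and the quantizer.
\end{proof}
\begin{proof}[Proof of the lower bound in Theorem \ref{main1}]
We show by downward induction that $b_{m,1}(\mu)\leq7\sqrt{n/m}\,R_{n}(\mu)$ for $1\leq m\leq n$. We have
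\[b_{2m,1}(\mu)\leq5\sqrt{\frac{n}{m}}\,R_{n}(\mu),\]
by Lemma \ref{large} if $2m>n$, and by the induction hypothesis and $7/\sqrt{2}<5$ if $2m\leq n$. Lemma \ref{halving} completes the induction.
\end{proof}

\section{Proof of the second main result}
We now adapt Section 3 to general $p$. For a random variable $V$, write $\|V\|_{L^{p}}=(\mathbb{E}|V|^{p})^{1/p}$, and put $R_{n,p}(\mu):=\|W_{p}(\mu_{n},\mu)\|_{L^{p}}$.

We may assume that $E$ is complete. Indeed, measures supported on finitely many points of $E$ are $W_{p}$-dense both over $E$ and over its completion, so passing to the completion changes neither $W_{p}$ nor $b_{m,p}$. Kantorovich duality \cite[Theorem 1.3]{Villani} then says that $W_{p}(\rho,\mu)^{p}$ is the supremum of $\int\varphi\,d\rho+\int\psi\,d\mu$ over all bounded continuous $\varphi,\psi$ with $\varphi(x)+\psi(y)\leq d_{E}(x,y)^{p}$. Thus $W_{p}(\cdot,\mu)^{p}$ is a supremum of affine functionals, and exactly as in Section 2,
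\begin{equation}\label{jensenp}
\big\|W_{p}(\mathbb{E}[\mu_{n}|S],\mu)\big\|_{L^{p}}\leq R_{n,p}(\mu),\qquad b_{r,p}(\mu)\leq R_{n,p}(\mu)\quad(r\geq n).
\end{equation}
For the lower bound, all that is missing is a substitute for the homogeneity of the norm $\|\cdot\|$.
\begin{lemma}\label{segment}
Let $\mu,\rho\in\mathcal{P}_{p}(E)$, $0<\theta\leq1$ and $\eta=(1-\theta)\mu+\theta\rho$. Then $W_{p}(\mu,\rho)\leq\frac{p}{\theta}W_{p}(\mu,\eta)$.
\end{lemma}
\begin{proof}
Leaving the common mass $\theta\rho$ in place, we see that
\[W_{p}(\eta,\rho)\leq(1-\theta)^{1/p}\,W_{p}(\mu,\rho)\leq\left(1-\frac{\theta}{p}\right)W_{p}(\mu,\rho).\]
Insert this into $W_{p}(\mu,\rho)\leq W_{p}(\mu,\eta)+W_{p}(\eta,\rho)$.
\end{proof}
\begin{proof}[Proof of the lower bound in Theorem \ref{main2}]
Let $m\leq n$, and take $\gamma$, $S$, $\theta$ and $\gamma_{S}$ as in the proof of Lemma \ref{halving}. By the triangle inequality and Lemma \ref{segment},
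\[b_{m,p}(\mu)\leq\left(\int d_{E}^{p}\,d\gamma_{S}\right)^{1/p}+\frac{p}{\theta}\,W_{p}(\mathbb{E}[\mu_{n}|S],\mu).\]
Take $L^{p}$ norms, use $\mathbb{E}\gamma_{S}=\gamma$ and (\ref{jensenp}), and optimize over $\gamma$ and the quantizer. This gives
\[b_{m,p}(\mu)\leq b_{2m,p}(\mu)+2p\sqrt{\frac{n}{m}}\,R_{n,p}(\mu).\]
The induction at the end of Section 3 now applies, with $pR_{n,p}(\mu)$ in place of $R_{n}(\mu)$ and (\ref{jensenp}) in place of Lemma \ref{large}.
\end{proof}

For the upper bound, we follow \cite[Section 3]{Boedihardjo} and transport only the excess mass, except that we record the excess by labels instead of points. Define $W_{p}$ by the usual formula for any two measures of equal finite mass. The triangle inequality still holds, and adding the same measure to both arguments cannot increase $W_{p}$.

Given $r\in\mathbb{N}$, draw $n$ independent uniform labels from $\{1,\ldots,r\}$. Let $N_{j}$ be the count of the label $j$, and let $\xi_{j}=\frac{N_{j}}{n}-\frac{1}{r}$, with positive and negative parts $\xi_{j}^{\pm}$. For $y\in E^{r}$, put
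\[\Phi(y):=\bigg\|W_{p}\bigg(\sum_{j=1}^{r}\xi_{j}^{+}\delta_{y_{j}},\,\sum_{j=1}^{r}\xi_{j}^{-}\delta_{y_{j}}\bigg)\bigg\|_{L^{p}}.\]
This does not depend on the order of the $y_{j}$, and it vanishes when $r=1$.
\begin{lemma}\label{excess}
Let $y,z\in E^{r}$, let $\nu$ and $\nu'$ be the corresponding uniform quantizers, and let $(z,z)\in E^{2r}$ be the list $z$ written twice. Then
\begin{enumerate}
\item $R_{n,p}(\nu)\leq\Phi(y)$;
\item $\Phi((z,z))\leq\Phi(z)$;
\item $\Phi(y)\leq\Phi(z)+2^{1-1/p}(r/n)^{1/(2p)}\,W_{p}(\nu,\nu')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Adding the nonnegative measure $\sum_{j}(\frac{1}{r}-\xi_{j}^{-})\delta_{y_{j}}$ to both arguments of $W_{p}$ turns them into $\nu_{n}$ and $\nu$.

(2) Let $\xi$ be the vector for $2r$ labels. Then $(\xi_{j}+\xi_{j+r})_{j\leq r}$ has the law of the vector for $r$ labels. The number $\xi_{j}^{\pm}+\xi_{j+r}^{\pm}-(\xi_{j}+\xi_{j+r})^{\pm}$ is nonnegative and is the same for both signs. So the two measures in $\Phi((z,z))$ are those in $\Phi(z)$ plus a common measure.

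(3) By Lemma \ref{birkhoff}, we can order $y$ so that $W_{p}(\nu,\nu')^{p}=\frac{1}{r}\sum_{j}d_{E}(y_{j},z_{j})^{p}$. Moving the mass $\xi_{j}^{\pm}$ from $y_{j}$ to $z_{j}$ and using the triangle inequality gives
\[\Phi(y)\leq\Phi(z)+\sum_{\pm}\bigg(\sum_{j=1}^{r}\mathbb{E}[\xi_{j}^{\pm}]\,d_{E}(y_{j},z_{j})^{p}\bigg)^{1/p}.\]
The claim follows, since $\mathbb{E}[\xi_{j}^{\pm}]=\frac{1}{2}\mathbb{E}|\xi_{j}|\leq\frac{1}{2\sqrt{nr}}$.
\end{proof}
\begin{proof}[Proof of the upper bound in Theorem \ref{main2}]
Let $K=\lfloor\log_{2}n\rfloor$. For $0\leq k\leq K$, take any uniform quantizer $\nu^{(k)}$ of size $2^{k}$, and put $\beta_{k}=W_{p}(\mu,\nu^{(k)})$ and $a_{k}=(2^{k}/n)^{1/(2p)}$. If $\gamma$ is a coupling of $\mu$ and $\nu^{(K)}$, then the marginals of $\gamma_{n}$ satisfy
\[W_{p}(\mu_{n},\mu)\leq\left(\int d_{E}^{p}\,d\gamma_{n}\right)^{1/p}+W_{p}(\nu_{n}^{(K)},\nu^{(K)})+\beta_{K}.\]
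Taking $L^{p}$ norms and optimizing over $\gamma$ gives $R_{n,p}(\mu)\leq R_{n,p}(\nu^{(K)})+2\beta_{K}$. Now apply Lemma \ref{excess}(1) once, and then (3) and (2) alternately for $k=K,\ldots,1$. We obtain
\[R_{n,p}(\mu)\leq2\beta_{K}+2^{1-1/p}\sum_{k=1}^{K}a_{k}(\beta_{k}+\beta_{k-1}).\]
Write $u=1/p$. For $k<K$, the coefficient of $\beta_{k}$ is at most $(2^{1-u}+2^{1-u/2})a_{k}\leq4a_{k}$. Since $a_{K}\geq2^{-u/2}$, the coefficient of $\beta_{K}$ is at most $(2^{1+u/2}+2^{1-u})a_{K}$. The expression in parentheses is convex in $u$ and is at most $4$ at $u=0$ and $u=1$. Hence $R_{n,p}(\mu)\leq4\sum_{k=0}^{K}a_{k}\beta_{k}$, and we take the infimum over each $\nu^{(k)}$.
\end{proof}

\end{document}
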